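# A Short Proof of the Second-Order Coding Rate of Identification with Noiseless Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mross, Deppe, and Jorswieck determined the second-order coding rate of identification over discrete memoryless channels with noiseless feedback. Their result covers randomized encoding over all channels of positive capacity and deterministic encoding over simple-dispersion channels. We give one elementary proof for both cases. The converse is a Lindeberg replacement with a logistic test function, for which the entropy lost by a suboptimal input outweighs any gain from its variance. It needs no types, modified encoders, or martingale limit theorems. The code is a greedy hashing scheme with a tag of constant length. The same proof gives the rate when both error probabilities are fixed, and this rate depends only on their sum. An appendix shows that timid/bold coding is optimal for the remaining deterministic cases.

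## I. Introduction

In identification via channels [1], [2], the receiver only has to decide whether one message of its own choosing was sent. The number of messages can then be doubly exponential in the blocklength $n$. Ahlswede and Dueck [3] found the capacity of a discrete memoryless channel (DMC) with noiseless feedback. Both terminals know the output sequence and can use it as a hash key, so the capacity is the largest output entropy that the encoder can produce.

Second-order coding rates describe the correction of order $\sqrt n$ to such results. They are classical for transmission [4], [5], [6], and Watanabe [7] obtained them for identification without feedback. For identification with feedback, they were found by Mross, Deppe, and Jorswieck [8, Theorems 2 and 5], following their conference paper [9].

To our knowledge, theirs is the only earlier proof. It has separate converses for deterministic and randomized encoding, both modeled on Wagner, Shende, and Altuğ [10]. Each splits the input sequences by type, modifies the encoder so that its type stays nearly optimal, estimates the conditional variances, and applies Bolthausen's martingale Berry–Esseen theorem [11]. The remaining types are handled by the Azuma–Hoeffding inequality. The randomized converse also needs an auxiliary mixture of output distributions.

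We replace these steps by one Taylor expansion (Lemma 3). An encoder that departs from maximal entropy changes the mean and the variance of the next term of the normalized self-information. Under a test function $\varphi$, the loss in the mean has weight $\varphi'/\sqrt n$, while the change in the variance has weight $\varphi''/n$. A logistic function satisfies $|\varphi''|\le k\varphi'$ everywhere, so the loss absorbs the change at each step. Apart from Taylor's formula and the inequalities of Markov and Chebyshev, the whole proof uses only the central limit theorem (CLT) for i.i.d. variables.

Several ingredients are known, and we prove them in the form needed. The two-phase code, the counting of decoding sets, and the Chebyshev bound on the self-information of the actual output law go back to [3]. The threshold rule, the weighted Chernoff estimate, and the counting argument for $\lambda_1+\lambda_2<1$ appear in [8]. Greedy selection is Gilbert's argument [12]; see [13] for a use in identification. Tag alphabets of fixed size occur in [14], [15]. The replacement method is Lindeberg's [16] and has long been applied to martingales. What we add is its one-sided use with a logistic function, and a second receiver threshold that makes use of the allowed error of the second kind.

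Sections II and III state the results, and Section IV proves them together. The Appendix, on which nothing else depends, answers a question left open in [8, Section IV].

### A. Notation

Logarithms have base 2, $H(q)$ is the entropy of $q$, and $[N]=\{1,\dots,N\}$. The variable $Z$ is standard normal, with distribution function $\Phi$ and tail $Q=1-\Phi$. Thus $\Phi^{-1}=-Q^{-1}$. Throughout, $\lambda_1,\lambda_2>0$ and
$$\lambda:=\lambda_1+\lambda_2<1 .$$

## II. Deterministic Identification with Feedback

### A. System Model and Preliminaries

Let $W$ be a DMC with finite alphabets $\mathcal X,\mathcal Y$ and transmission capacity $C(W)$. A *deterministic encoder* of length $n$ is a sequence of maps $f^t:\mathcal Y^{t-1}\to\mathcal X$, $t\in[n]$. Its *output law* is
$$P(y^n)=\prod_{t=1}^n W\big(y_t\,|\,f^t(y^{t-1})\big).$$

**Definition 1.** An $(n,N,\lambda_1,\lambda_2)$-code consists of $N$ encoders of length $n$, with output laws $P_1,\dots,P_N$, and sets $\mathcal D_1,\dots,\mathcal D_N\subseteq\mathcal Y^n$ such that
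$$P_i(\mathcal D_i^c)\le\lambda_1,\qquad P_i(\mathcal D_j)\le\lambda_2\quad(j\ne i).$$
The largest possible $N$ is denoted by $N^*(n)$.

**Definition 2.** The first- and second-order capacities are
$$C_{\mathsf{IDf}}(\lambda_1,\lambda_2|W)=\liminf_{n\to\infty}\frac{\log\log N^*(n)}{n},$$
$$L_{\mathsf{IDf}}(\lambda_1,\lambda_2|W)=\liminf_{n\to\infty}\frac{\log\log N^*(n)-nC_{\mathsf{IDf}}(\lambda_1,\lambda_2|W)}{\sqrt n}.$$
We also set $L_{\mathsf{IDf}}(\lambda_1|W)=\lim_{\lambda_2\to0}L_{\mathsf{IDf}}(\lambda_1,\lambda_2|W)$.

Among the inputs $x$ that maximize $H(W(\cdot|x))$, let $V_-$ and $V_+$ be the smallest and largest values of $\mathrm{Var}[\log W(Y|x)]$, where $Y\sim W(\cdot|x)$. Put $V_{\mathsf{IDf}}(\lambda)=V_-$ for $\lambda\le\frac12$ and $V_{\mathsf{IDf}}(\lambda)=V_+$ otherwise. The *simple-dispersion* channels of [8] are those with $V_-=V_+>0$.

### B. Main Result

**Theorem 1.** *If $C(W)>0$, then*
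$$C_{\mathsf{IDf}}(\lambda_1,\lambda_2|W)=\max_x H(W(\cdot|x)),$$
$$L_{\mathsf{IDf}}(\lambda_1,\lambda_2|W)\ge-\sqrt{V_{\mathsf{IDf}}(\lambda)}\,Q^{-1}(\lambda),\tag{1}$$
*with equality in (1) if $V_-=V_+$.*

The left side of (1) is monotone in $\lambda_2$. The right side is continuous in $\lambda$, since $Q^{-1}(\frac12)=0$. Letting $\lambda_2\to0$ therefore gives
$$L_{\mathsf{IDf}}(\lambda_1|W)\ge-\sqrt{V_{\mathsf{IDf}}(\lambda_1)}\,Q^{-1}(\lambda_1),$$
with equality if $V_-=V_+$. This is [8, Theorem 2].

## III. Randomized Identification with Feedback

### A. System Model and Preliminaries

A *randomized encoder* is a probability distribution on deterministic encoders, and its output law is the corresponding mixture. Allowing such encoders in Definitions 1 and 2 defines $C_{\mathsf{IDF}}$ and $L_{\mathsf{IDF}}$.

The output distributions $P_XW=\sum_xP_X(x)W(\cdot|x)$ form a compact convex set. Entropy is strictly concave, so it has a unique maximizer $q^*$ on this set. Put $V_{\mathsf{IDF}}=\mathrm{Var}[\log q^*(Y)]$, where $Y\sim q^*$.

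### B. Main Result

**Theorem 2.** *If $C(W)>0$, then*
$$C_{\mathsf{IDF}}(\lambda_1,\lambda_2|W)=\max_{P_X}H(P_XW),\qquad L_{\mathsf{IDF}}(\lambda_1,\lambda_2|W)=-\sqrt{V_{\mathsf{IDF}}}\,Q^{-1}(\lambda).$$

Letting $\lambda_2\to0$ gives $L_{\mathsf{IDF}}(\lambda_1|W)=-\sqrt{V_{\mathsf{IDF}}}\,Q^{-1}(\lambda_1)$. This is [8, Theorem 5].

## IV. Proof of Theorems 1 and 2

Let $\mathcal K$ be the set of rows $W(\cdot|x)$ in the deterministic case, and their convex hull in the randomized case. In both cases $\mathcal K$ is compact. Define $H^*=\max_{q\in\mathcal K}H(q)$ and
$$d(q)=H^*-H(q)\ge0,\qquad v(q)=\sum_{y:\,q(y)>0}q(y)\Big(\log\frac1{q(y)}-H^*\Big)^2 .$$
Both functions are continuous, because $p\,|\log p|^j\to0$ as $p\to0$ for every $j\ge 0$. Call $q\in\mathcal K$ *optimal* if $d(q)=0$. For optimal $q$, we have $v(q)=\mathrm{Var}[\log q(Y)]$ with $Y\sim q$.

With $L_n=(\log\log N^*(n)-nH^*)/\sqrt n$, we prove three claims.

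- **(a)** $\liminf L_n\ge\sqrt{v(q)}\,\Phi^{-1}(\lambda)$ for every optimal $q$.
- **(b)** $\limsup L_n<\infty$.
- **(c)** If $v(q)=V$ for all optimal $q$, then $\limsup L_n\le\sqrt V\,\Phi^{-1}(\lambda)$.

By (a) and (b), the capacity is $H^*$, so the second-order capacity is $\liminf L_n$. Then (a) gives the lower bounds in both theorems, and (c) gives the equalities. In the randomized case the hypothesis of (c) always holds, since $q^*$ is the only optimal distribution.

### A. Achievability

Fix $0<\delta<\frac13\min\{\lambda_1,\lambda_2\}$ and let $M=\lceil4/\delta\rceil$. Since $C(W)>0$, two rows of $W$ differ, and a bit can be sent with arbitrarily small error by repeating one of the two inputs. Hence a tag in $[M]$ can be sent with maximal error at most $\delta$ in $\ell$ channel uses, where $\ell$ depends only on $\delta$ and $W$.

**Lemma 1.** *Let $P$ be the output law of an encoder of length $m$, and let $\rho>0$. Suppose that $\{y\in\mathcal Y^m:P(y)>1/\rho\}$ is the disjoint union of sets $\mathcal A$ and $\mathcal B$ with*
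$$P(\mathcal A)\le\lambda_1-\delta,\qquad P(\mathcal B)\le\lambda_2-2\delta .$$
*Then $\log N^*(m+\ell)\ge\delta\rho/2$.*

*Proof.* Let $\mathcal G=\mathcal Y^m\setminus(\mathcal A\cup\mathcal B)$, so that $P(\mathcal G)>\delta$. For maps $h,h':\mathcal G\to[M]$, write
$$c(h,h')=P\{y\in\mathcal G:h(y)=h'(y)\}.$$
Choose a maximal family $h_1,\dots,h_N$ with $c(h_i,h_j)\le\delta$ for $i\ne j$. Then every map $h$ satisfies $c(h,h_i)>\delta$ for some $i$. This includes the members of the family, since $c(h_i,h_i)=P(\mathcal G)$.

Now let $h$ be uniformly random. We have $\rho P(y)\le1$ on $\mathcal G$, and $2^u-1\le u$ on $[0,1]$. Hence
$$\mathbb E\,2^{\rho c(h,h_i)}=\prod_{y\in\mathcal G}\Big(1+\frac{2^{\rho P(y)}-1}{M}\Big)\le e^{\rho/M}\le2^{\delta\rho/2}.$$
Markov's inequality gives $\Pr[c(h,h_i)>\delta]\le2^{-\delta\rho/2}$. These $N$ events cover the probability space, so $N\ge2^{\delta\rho/2}$.

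To send message $i$, run the given encoder and learn its output $y$ from the feedback. Then transmit the tag $h_i(y)$, or the tag 1 if $y\notin\mathcal G$. This is a deterministic encoder if the given one is. The receiver for message $j$ rejects if $y\in\mathcal A$ and accepts if $y\in\mathcal B$. If $y\in\mathcal G$, it accepts exactly when the decoded tag is $h_j(y)$.

The error of the first kind is at most $P(\mathcal A)+\delta\le\lambda_1$. The error of the second kind is at most $P(\mathcal B)+c(h_i,h_j)+\delta\le\lambda_2$. ∎

*Proof of (a).* Let $q$ be optimal and $m=n-\ell$. A constant input, or i.i.d. inputs in the randomized case, produces the output law $P=q^{\otimes m}$. Put
$$a=mH^*+\sqrt{m\,v(q)}\,\Phi^{-1}(\lambda_1-2\delta),\qquad b=mH^*+\sqrt{m\,v(q)}\,\Phi^{-1}(\lambda-5\delta),$$
and take
$$\rho=2^b,\qquad \mathcal A=\Big\{y:\log\frac1{P(y)}<a\Big\},\qquad\mathcal B=\Big\{y:a\le\log\frac1{P(y)}<b\Big\}.$$
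If $v(q)=0$, both sets are empty. Otherwise the CLT gives $P(\mathcal A)\to\lambda_1-2\delta$ and $P(\mathcal B)\to\lambda_2-3\delta$. For large $n$, Lemma 1 thus yields $\log\log N^*(n)\ge b+\log(\delta/2)$. Since $\ell$ is constant,
$$\liminf L_n\ge\sqrt{v(q)}\,\Phi^{-1}(\lambda-5\delta).$$
Let $\delta\to0$. ∎

### B. Converse

Let $Y^n$ have the output law $P$ of an arbitrary encoder. Define
$$S_n=\frac1{\sqrt n}\Big(\log\frac1{P(Y^n)}-nH^*\Big),\qquad \tau_n(r)=\sup_P\Pr[S_n\ge r],$$
where the supremum runs over all encoders of length $n$.

**Lemma 2.** *If $\limsup_n\tau_n(r)<1-\lambda$, then $\limsup_n L_n\le r$.*

*Proof.* Take any code whose length satisfies $\tau_n(r)<1-\lambda$. Put $\rho=2^{nH^*+r\sqrt n}$ and $\mathcal E_i=\{y^n:P_i(y^n)>1/\rho\}$. Then $|\mathcal E_i|\le\rho$ and $P_i(\mathcal E_i)>\lambda$. Hence, for $j\ne i$,
$$P_i(\mathcal D_i\cap\mathcal E_i)>\lambda_2\ge P_i(\mathcal D_j\cap\mathcal E_j).$$
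The sets $\mathcal D_i\cap\mathcal E_i$ are therefore nonempty and distinct. Each can be written as a list of $\lfloor\rho\rfloor$ elements of $\mathcal Y^n$, with repetitions allowed. So $N\le|\mathcal Y|^{n\rho}$, which gives $L_n\le r+\log(n\log|\mathcal Y|)/\sqrt n$. ∎

To bound $\tau_n$, let $q_t$ be the conditional law of $Y_t$ given $Y^{t-1}$. If $X_t$ denotes the input at time $t$, then
$$q_t=\sum_x\Pr[X_t=x\,|\,Y^{t-1}]\;W(\cdot|x)\in\mathcal K .$$
This holds in both cases, since a deterministic encoder has only one nonzero weight in the sum. The chain rule gives
$$S_n=\xi_1+\dots+\xi_n,\qquad \xi_t=\frac1{\sqrt n}\Big(\log\frac1{q_t(Y_t)}-H^*\Big),$$
and the terms satisfy
$$\mathbb E[\xi_t|Y^{t-1}]=-\frac{d(q_t)}{\sqrt n},\qquad \mathbb E[\xi_t^2|Y^{t-1}]=\frac{v(q_t)}n,\qquad \mathbb E\big[|\xi_t|^3\,\big|\,Y^{t-1}\big]=O(n^{-3/2}).\tag{2}$$
The last constant depends only on $W$, because $p\,|\log p|^3$ is bounded on $(0,1]$.

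*Proof of (b).* Since $d\ge0$, we have $S_n\le\sum_t(\xi_t-\mathbb E[\xi_t|Y^{t-1}])$. These summands are centered and orthogonal, and their variances add up to at most $\max_{\mathcal K}v$. Chebyshev's inequality gives $\tau_n(r)\le r^{-2}\max_{\mathcal K}v$ for $r>0$. Apply Lemma 2 with a large $r$. ∎

The next lemma is the main step.

**Lemma 3.** *If $v(q)=V$ for all optimal $q$, then for every real $r$,*
$$\limsup_{n\to\infty}\tau_n(r)\le\Pr[\sqrt V Z\ge r].$$

*Proof.* Fix $k>0$ and let
$$\varphi(s)=\frac{k}{k+e^{-k(s-r)}} .$$
Then $0<\varphi<1$, $\varphi'=k\varphi(1-\varphi)$ and $\varphi''=k(1-2\varphi)\varphi'$. Hence $\varphi'''$ is bounded, and
$$0<\varphi'\le k,\qquad|\varphi''|\le k\varphi'.\tag{3}$$

Define
$$\varepsilon_n=\max_{q\in\mathcal K}\big(k\,|v(q)-V|-\sqrt n\,d(q)\big).$$
An optimal $q$ shows that $\varepsilon_n\ge0$. For $\eta>0$, the compact set $\{q\in\mathcal K:k|v(q)-V|\ge\eta\}$ contains no optimal $q$, so $d$ is bounded away from zero on it. For large $n$, the expression being maximized is thus negative on this set, and it is below $\eta$ elsewhere. Therefore $\varepsilon_n\to0$.

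Let $\zeta_1,\dots,\zeta_n$ be i.i.d. copies of $\sqrt{V/n}\,Z$, independent of $Y^n$, and put
$$T_t=\xi_1+\dots+\xi_{t-1}+\zeta_{t+1}+\dots+\zeta_n .$$
Condition on $Y^{t-1}$ and $\zeta_{t+1},\dots,\zeta_n$, which fixes $T_t$ and $q_t$. By Taylor's formula and (2), the conditional mean of $\varphi(T_t+\xi_t)-\varphi(T_t+\zeta_t)$ is
$$-\varphi'(T_t)\frac{d(q_t)}{\sqrt n}+\varphi''(T_t)\frac{v(q_t)-V}{2n}+O(n^{-3/2}),$$
with a constant that depends only on $k$ and $W$. By (3), the sum of the first two terms is at most
$$\frac{\varphi'(T_t)}{n}\Big(k\,|v(q_t)-V|-\sqrt n\,d(q_t)\Big)\le\frac{k\varepsilon_n}{n}.$$

Take expectations and sum over $t$. The sum telescopes, because $T_t+\xi_t=T_{t+1}+\zeta_{t+1}$. We obtain, uniformly over all encoders,
$$\mathbb E\,\varphi(S_n)\le\mathbb E\,\varphi(\sqrt VZ)+k\varepsilon_n+O(n^{-1/2}).$$
Since $\varphi\ge k/(k+1)$ on $[r,\infty)$, it follows that
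$$\limsup_{n\to\infty}\tau_n(r)\le\Big(1+\frac1k\Big)\,\mathbb E\,\varphi(\sqrt VZ).$$
As $k\to\infty$, the function $\varphi$ converges pointwise to the indicator of $[r,\infty)$. Bounded convergence completes the proof. ∎

*Proof of (c).* If $r>\sqrt V\,\Phi^{-1}(\lambda)$, then $\Pr[\sqrt VZ\ge r]<1-\lambda$. This is also true for $V=0$. Lemmas 3 and 2 give $\limsup L_n\le r$ for every such $r$. ∎

This proves Theorems 1 and 2.

## V. Conclusion

The converse uses only one property of an encoder: its conditional output laws lie in the compact set $\mathcal K$. Deterministic and randomized encoding, with zero or positive dispersion, therefore share one proof. Accepting every message on a set of probability nearly $\lambda_2$ makes the code match the converse for each fixed pair of error probabilities. We have not tried to quantify the $o(\sqrt n)$ remainder, which does not enter the second-order capacities.

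## Appendix: Optimality of Timid/Bold Coding

For deterministic encoding with $V_-<V_+$, it is observed in [8, Section IV] that timid/bold coding [10] improves on the lower bound of [8, Theorem 2]. Its optimality is left open there. The limit $\lambda_2\to0$ of the following formula is the timid/bold rate stated in [8].

**Theorem 3.** *Let $C(W)>0$, $V_+>0$ and $\beta=\sqrt{V_-/V_+}$. Then*
$$L_{\mathsf{IDf}}(\lambda_1,\lambda_2|W)=\begin{cases}-\sqrt{V_-}\;Q^{-1}\Big(\dfrac{\lambda(1+\beta)}{2\beta}\Big),&\lambda\le\dfrac\beta{1+\beta},\\[2ex]-\sqrt{V_+}\;Q^{-1}\Big(\dfrac{\lambda(1+\beta)+1-\beta}{2}\Big),&\lambda>\dfrac\beta{1+\beta}.\end{cases}$$

The proof is another Taylor expansion. Its test function is known from the diffusion control problem of McNamara [17], which underlies [10], and from the theory of the $G$-normal distribution [18].

*Proof.* Assume first that $V_->0$. Let $w(x)=V_-$ for $x\le0$ and $w(x)=V_+$ for $x>0$. Let $F$ be the distribution function whose density is proportional to $e^{-x^2/(2w(x))}$. The claimed value is $F^{-1}(\lambda)$.

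*Step 1: Tail bounds.* We show that, for all real $r$ and all $\epsilon>0$,
$$\liminf_n\,\inf_P\Pr[S_n<r+\epsilon]\ge F(r),\tag{4}$$
and that some sequence of encoders using only optimal rows satisfies
$$\limsup_n\,\Pr[S_n<r-\epsilon]\le F(r).\tag{5}$$

The function $u(s,x)=F(x/\sqrt s)$ obeys
$$u_x>0,\qquad u_{xx}=-\frac{x\,u_x}{s\,w(x)},\qquad u_s=\tfrac12w(x)\,u_{xx}.\tag{6}$$
Fix $\eta>0$. Uniformly for $\eta\le s\le1+\eta$, the function $u_{xx}$ is Lipschitz in $x$, and $u_{ss}$ and $x^2u_x$ are bounded. Put $R_t=r-\xi_1-\dots-\xi_t$ and $s_t=1+\eta-t/n$. By (2) and (6), the conditional mean of $u(s_t,R_t)-u(s_{t-1},R_{t-1})$ given $Y^{t-1}$ is
$$u_x\frac{d(q_t)}{\sqrt n}+u_{xx}\frac{v(q_t)-w(x)}{2n}+O(n^{-3/2}),\tag{7}$$
where $x=R_{t-1}$ and the derivatives are taken at $(s_t,x)$.

If $q_t$ is optimal, the first term of (7) vanishes. The second is nonnegative, because $V_-\le v(q_t)\le V_+$ and $u_{xx}$ has the sign of $-x$. Both terms vanish for the *timid/bold encoder*, which selects an optimal row with $v(q_t)=w(R_{t-1})$.

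If $q_t$ is not optimal, then $d(q_t)\ge\Delta$ for a constant $\Delta>0$, since $\mathcal K$ is finite. By (6), there is a constant $\kappa$, depending on $\eta$ and $W$, such that the two terms add up to at least
$$u_x\Big(\frac\Delta{\sqrt n}-\frac{\kappa|x|}n\Big)\ge-\frac{\kappa^2x^2u_x}{4\Delta\,n^{3/2}}=-O(n^{-3/2}).$$

Summing over $t$ gives, uniformly over all encoders,
$$\mathbb E\,F\Big(\frac{r-S_n}{\sqrt\eta}\Big)\ge F\Big(\frac r{\sqrt{1+\eta}}\Big)-O(n^{-1/2}).$$
For the timid/bold encoder, equality holds up to $O(n^{-1/2})$. Moreover,
$$F\Big(\frac{\epsilon}{\sqrt\eta}\Big)\mathbf 1\{S_n<r-\epsilon\}\le F\Big(\frac{r-S_n}{\sqrt\eta}\Big)\le\mathbf 1\{S_n<r+\epsilon\}+F\Big(\frac{-\epsilon}{\sqrt\eta}\Big).$$
Letting $n\to\infty$ and then $\eta\to0$ proves (4) and (5).

*Step 2: The case $V_-=0$.* Now take $F(r)=\max\{0,\,2\Phi(r/\sqrt{V_+})-1\}$, so that the claimed value is again $F^{-1}(\lambda)$. Fix $\theta>0$ and add to each $\xi_t$ an independent term $\pm\theta/\sqrt n$ with a uniformly random sign. Let the encoder see the past signs, and include them in the conditioning.

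Then (2) holds with $v+\theta^2$ in place of $v$. Step 1 therefore applies to the perturbed sum, with the distribution function $F_\theta$ built from $V_\pm+\theta^2$. The perturbation changes the sum by more than $\epsilon$ with probability at most $\theta^2/\epsilon^2$. For each fixed sign sequence, the timid/bold encoder is deterministic and the unperturbed sum is its $S_n$. Some sign sequence does at least as well as the average.

Thus (4) and (5) hold with $2\epsilon$ and $F_\theta$, up to an error $\theta^2/\epsilon^2$. Since $F_\theta\to F$ as $\theta\to0$ and $\epsilon$ is arbitrary, they hold for $F$. For (5), take at each length the best encoder among those using only optimal rows.

*Step 3: The code size.* By (4) and Lemma 2, $\limsup L_n\le F^{-1}(\lambda)$.

For the lower bound, take $\delta$ and $\ell$ as in Section IV-A, and let $r=F^{-1}(\lambda-5\delta)$. Use the encoder of (5) with length $m=n-\ell$, and put $\rho=2^{mH^*+(r-\epsilon)\sqrt m}$. For large $m$, the set $\{y:P(y)>1/\rho\}$ has probability at most $\lambda-4\delta$. Since $V_+>0$ implies $H^*>0$, no optimal row is a point mass. Hence every $y$ has $P(y)\le\delta$ for large $m$.

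Move the elements of this set into $\mathcal A$ one at a time, stopping before $P(\mathcal A)$ would exceed $\lambda_1-\delta$. Let $\mathcal B$ be the rest. Either $\mathcal B$ is empty or $P(\mathcal A)>\lambda_1-2\delta$, so $P(\mathcal B)\le\lambda_2-2\delta$. Lemma 1 gives $\liminf L_n\ge F^{-1}(\lambda-5\delta)-\epsilon$. Let $\delta,\epsilon\to0$. ∎
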